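\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sumI}{\sideset{}{^*}\sum_I}

\begin{document}

\begin{center}
{\large\bf Analytic properties of the multi-point structure functions\\
for the one-dimensional one-component log-gas}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
The $n$-point structure function $S_n(k_1,\dots,k_n;\beta)$ of the log-gas is the Fourier
transform of the $n$th cumulant of the particle density. For $n=2$ and rational $\beta$,
Forrester, Jancovici and McAnally related it to an analytic function obeying a
$\beta\mapsto4/\beta$ functional equation, and conjectured a polynomial form for the Taylor
coefficients. We prove the corresponding statements for every $n\ge2$ and every real $\beta>0$.
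In the region $\frac12\sum|k_i|<2\pi\rho$ the thermodynamic limit exists, and its non-Gaussian
part is $(\beta/2-1)|k_1\cdots k_n|$ times a piecewise analytic function which, suitably
normalized, satisfies $f_n(k;\beta)=f_n(-2k/\beta;4/\beta)$. The term of degree $r$ in the
expansion of $f_n$ in the variables $k_i/\pi\beta\rho$ is a polynomial of degree $r$ in
$\beta/2$, given by an explicit recurrence. The radius of convergence is exactly
$\min(2\pi\rho,\pi\beta\rho)$ in every direction. We also obtain a hierarchy of sum rules, the
first order correction about $\beta=2$ for all $n$, and convergent expansions for the cumulants
of band-limited linear statistics.
\end{quote}

\section{Introduction}
Let $N$ particles have positions $X_1,\dots,X_N$ on a circle of length $L$, with probability
density proportional to
\begin{equation}\label{bf}
\prod_{1\le j<l\le N}|z_l-z_j|^\beta,\qquad z_j=e^{2\pi iX_j/L}.
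\end{equation}
This is the one-component log-gas at inverse temperature $\beta$ and density $\rho=N/L$, or the
circular $\beta$ ensemble. With $\hat n(k)=\sum_je^{ikX_j}$, its $n$-point structure function is
\begin{equation}\label{SN}
S_n^{(N)}(k;\beta):=\frac1L\,\langle\hat n(k_1)\cdots\hat n(k_n)\rangle^T,\qquad
k=(k_1,\dots,k_n)\in(2\pi/L)\mathbb Z^n,
\end{equation}
where $\langle\cdots\rangle^T$ is the joint cumulant. By rotation invariance this vanishes unless
$k$ lies in $V_n:=\{k\in\mathbb R^n:\sum_ik_i=0\}$. Our concern is the limit $N\to\infty$ at fixed
$\rho$.

The case $n=2$ gives the usual structure function $S(k;\beta)$. Starting from Ha's integral
formula \cite{Ha}, which requires $\beta$ to be rational, Forrester, Jancovici and McAnally
\cite{FJM} showed that $f(k;\beta)=\pi\beta S(k;\beta)/k$ continues analytically from small $k>0$
to the disc $|k|<\min(2\pi\rho,\pi\beta\rho)$, and that
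\begin{equation}\label{fe2}
f(k;\beta)=f(-2k/\beta;4/\beta).
\end{equation}
They conjectured that
\begin{equation}\label{conj}
f(k;\beta)=1+\sum_{j\ge1}p_j(\beta/2)\Big(\frac k{\pi\beta\rho}\Big)^j
\end{equation}
with $p_j$ a polynomial of degree $j$, and on that assumption determined $p_1,\dots,p_9$. Witte
and Forrester \cite{WF} later generated such coefficients from the loop equations, by expanding
in $1/N$ at a fixed Fourier mode to ten orders. Differential equations at special $\beta$
\cite{Fo}, a circular Jacobi generalization \cite{FS23} and finite size corrections \cite{FS25}
have also been studied.

Much is now known in position space for all $\beta>0$. The pair correlation has a stochastic
representation \cite{QV}, is analytic in $\beta$ \cite{LQVV}, and has a known leading term at
large distance \cite{As}. For the $n$-point correlations there are Okounkov's integrals at
rational $\beta$ \cite{Ok}, the stochastic zeta formula of Assiotis and Najnudel \cite{AN}, and
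the decay bounds of Dumaz and Malvy \cite{DM}. In Fourier space, Jiang and Matsumoto \cite{JM}
bounded the joint moments of the $\hat n(k)$. At $\beta=2$ the cumulants (\ref{SN}) with $n\ge3$
vanish for $\sum|k_i|\le4\pi\rho$ \cite{DS,HR}. To our knowledge no analogue of (\ref{fe2}) or
(\ref{conj}) has been given for $n\ge3$. The purpose of this paper is to prove one for all $n$
and $\beta$.

Some notation is needed. For $I\subset\{1,\dots,n\}$ let $\sigma_I(k)=\sum_{i\in I}k_i$. The
hyperplanes $\sigma_I=0$, with $I$ proper and non-empty, cut $V_n$ into closed convex cones,
which we call {\it chambers}. Put
\[
K(k)=\tfrac12\sum_i|k_i|=\max_I\sigma_I(k),\qquad x=\beta/2,\qquad u=x-1,\qquad
y=k/\pi\beta\rho .
\]

\medskip\noindent{\bf Theorem.} {\it Let $\beta>0$ and $n\ge2$. There is a continuous function
$f_n(k;\beta)$ on $\{k\in V_n:K(k)<2\pi\rho\}$ with the following properties.

{\rm(I)} Uniformly on compact subsets of this region, $S_n^{(N)}=S_n+O(N^{-2})$, where
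\begin{equation}\label{main}
S_n(k;\beta)=\delta_{n,2}\frac{|k_1|}{\pi\beta}
+(-1)^n\Big(\frac\beta2-1\Big)\rho\,\Big(\prod_{i=1}^n\frac{|k_i|}{\pi\beta\rho}\Big)f_n(k;\beta).
\end{equation}
The correction has a complete asymptotic expansion in powers of $N^{-2}$.

{\rm(II)} The restriction of $f_n$ to a chamber $\cc$ has a continuation $f_n^\cc$ which is
holomorphic, in $n-1$ complex variables, near every point
\[
k=t\omega,\qquad\omega\in\cc,\quad K(\omega)=1,\quad
t\in\mathbb C\setminus\big((-\infty,-\pi\beta\rho]\cup[2\pi\rho,\infty)\big).
\]
At all these points
\begin{equation}\label{fe}
f_n^\cc(k;\beta)=f_n^\cc\Big(-\frac{2k}\beta;\frac4\beta\Big).
\end{equation}

{\rm(III)} For $K(k)<\min(2\pi\rho,\pi\beta\rho)$,
\begin{equation}\label{ser}
f_n(k;\beta)=\sum_{r=0}^\infty p_{n,r}(y;x),\qquad
p_{n,r}(y;x)=\sum_{0\le l\le r/2}a_{n,r,l}(y)\,(x-1)^{r-2l}x^l .
\end{equation}
Each $a_{n,r,l}$ is independent of $\beta$, continuous on $V_n$, positive for $y\ne0$, and equal
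on each chamber to a homogeneous polynomial of degree $r$. One has $p_{n,0}=(n-2)!$, and all
$p_{n,r}$ are determined by the recurrence {\rm(\ref{prec})}.

{\rm(IV)} For every $\omega$ as in {\rm(II)}, the Taylor series of
$t\mapsto f_n^\cc(t\omega;\beta)$ has radius of convergence exactly
$\min(2\pi\rho,\pi\beta\rho)$.}

\medskip
For $n=2$ we have $f=1+(x-1)y_1f_2$. The theorem thus contains (\ref{fe2}), now for all real
$\beta$ and in a cut plane, and it contains (\ref{conj}) with
$p_j(x)=(x-1)p_{2,j-1}((1,-1);x)$.

There are two obstacles to the proof. The moment bounds give only $O(N^{n/2})$ for a cumulant
which has to be shown to be $O(N)$. Also, when the Fourier modes are of order $N$, every order of
the $1/N$ expansion contributes to the limit, so that expansion has to be controlled uniformly.

In Section 2 the finite $N$ cumulants are continued to complex $N$, and the loop equations are
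put in a form from which the Gaussian part has been removed. In Section 3 this gives the
polynomials $p_{n,r}$ and a sum rule, with a combinatorial step deferred to Appendix A. In Section 4 the
thermodynamic limit is taken and (I)--(III) are proved for $\beta\ne2$. The tool is Markov's
inequality, used in the manner of the polynomial method of Chen, Garza-Vargas, Tropp and van
Handel \cite{CGTV}. Section 5 treats $\beta=2$. Section 6 and Appendix B prove (IV). In Section 7
the limit is identified with the structure function of the infinite system and applied to linear
statistics. Explicit expansions are collected in the final section.

\section{The loop equations}
Write $T_a=\sum_jz_j^a$, $w=xN$ and $\alpha=1/x$. For $m\in V_n\cap\mathbb Z^n$ let $C(m)$ be the
joint cumulant of $T_{m_1},\dots,T_{m_n}$. If $k=2\pi m/L$ then
\begin{equation}\label{dict}
y=m/w,\qquad S_n^{(N)}(k;\beta)=\rho xC(m)/w .
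\end{equation}
Since $T_0=N$, we have $C(0)=N$, while for $n\ge2$ the cumulant vanishes if some $m_i=0$. Call $m$
{\it admissible} if no entry is zero, and write $d=K(m)$. The condition $K(k)<2\pi\rho$ reads
$d<N$.

We use the following standard facts on the Jack polynomials $J_\lambda$ with parameter $\alpha$
\cite[Ch.~VI.10]{Ma}, which were applied to these moments in \cite{JM}. For a partition $\mu$ of
length $\ell$ put $T_\mu=\prod_iT_{\mu_i}$. The $J_\lambda$ are orthogonal for the scalar product
$(T_\mu,T_\nu)=\delta_{\mu\nu}z_\mu\alpha^{\ell}$, where $z_\mu\le\ell!\prod_i\mu_i$ is the usual
centralizer order. They are also orthogonal with respect to (\ref{bf}). For $|\lambda|\le N$ one
has $\langle|J_\lambda|^2\rangle=(J_\lambda,J_\lambda)\mathcal N_\lambda(w)$, where
\begin{equation}\label{Nl}
\mathcal N_\lambda(w)=\prod_{(i,j)\in\lambda}\Big(1+\frac u{w+j-xi}\Big).
\end{equation}
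Hence for $|\mu|=|\nu|\le N$,
\begin{equation}\label{mom}
\langle T_\mu\overline{T_\nu}\rangle=\sum_{|\lambda|=|\mu|}
\frac{(T_\mu,J_\lambda)(T_\nu,J_\lambda)}{(J_\lambda,J_\lambda)}\,\mathcal N_\lambda(w).
\end{equation}
A cumulant is a polynomial in such moments. So for $N\ge d$, $C(m)$ is a rational function of
$w$, bounded at infinity, with all poles in $[-d,xd]$. We now regard $w$ as a complex variable.

Assume $x\ne1$ until Section 5. For admissible $m$ define $H(m)$ by
\begin{equation}\label{H}
C(m)=\delta_{n,2}\frac{|m_1|}x+(-1)^n\frac ux\,|m_1\cdots m_n|\,H(m).
\end{equation}
This function is symmetric in the $m_i$ and even under $m\mapsto-m$. If $w/d$ is at distance at
least $\eta$ from $[-1,x]$, then $|\mathcal N_\lambda|\le e^{|u|/\eta}$ for $|\lambda|\le d$. By the
Cauchy--Schwarz inequality, (\ref{mom}) is then at most
$e^{|u|/\eta}(T_\mu,T_\mu)^{1/2}(T_\nu,T_\nu)^{1/2}$ in modulus. Therefore
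$|C(m)|\le c\,|m_1\cdots m_n|^{1/2}$, and
\begin{equation}\label{apriori}
|H(m)|\le c(n,x,\eta)\qquad\text{when}\quad{\rm dist}(w/d,[-1,x])\ge\eta .
\end{equation}

Next we derive the loop equations, which are those of \cite{WF} written in Fourier modes. Let
$a\ge1$ and let $F$ be smooth on the torus. Apply $z_j\partial/\partial z_j$ to $z_j^aF$ times
(\ref{bf}), sum over $j$ and integrate. The result is zero, since (\ref{bf}) is periodic and
absolutely continuous in each angle. The logarithmic derivative of (\ref{bf}) is
$x\sum_{l\ne j}(z_j+z_l)/(z_j-z_l)$, and
\[
\sum_{j\ne l}z_j^a\,\frac{z_j+z_l}{z_j-z_l}=(N-a)T_a+\sum_{b=1}^{a-1}T_bT_{a-b}.
\]
Thus
\begin{equation}\label{loop0}
\Big\langle\Big((w-ua)T_a+x\sum_{b=1}^{a-1}T_bT_{a-b}\Big)F
+\sum_jz_j^{a+1}\frac{\partial F}{\partial z_j}\Big\rangle=0 .
\end{equation}

The following notation will be used for both integer and real vectors in $V_n$. Write $m=(a,M)$,
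with $a=m_1>0$ and $M=(m_2,\dots,m_n)$. For $I\subset\{2,\dots,n\}$ let $I'$ be its complement in
$\{2,\dots,n\}$, let $m_I=(m_i)_{i\in I}$, and put $b_I=-\sigma_I(m)$, so that $b_I+b_{I'}=a$. A
starred sum runs over those $I$ with $0<b_I<a$. Let $m^{(i)}$ be obtained from $m$ by deleting
$m_i$ and replacing $a$ by $a+m_i$.

Take $F=\exp\sum_{i\ge2}s_iT_{m_i}$ in (\ref{loop0}), divide by $\langle F\rangle$, and extract the
coefficient of $s_2\cdots s_n$. This gives
\begin{equation}\label{loop1}
(w-ua)C(m)+x\sum_{b=1}^{a-1}C(b,a-b,M)+x\sumI C(b_I,m_I)C(b_{I'},m_{I'})
+\sum_{i=2}^nm_iC(m^{(i)})=0 .
\end{equation}
It holds for all large integers $N$, and hence identically in $w$.

Write (\ref{H}) as $C=C^0+C^1$ and substitute. For $n=2$ the terms free of $C^1$ sum to
$(w-ua)a/x-aN=-ua^2/x$. For $n=3$ they sum to
\[
x^{-1}\big(2m_2m_3\,\chi_{m_2<0,\,m_3<0}+m_2|m_3|+m_3|m_2|\big)=0,
\]
because $m_2$ and $m_3$ are not both positive. Here $\chi$ denotes an indicator. For $n\ge4$ there
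are no such terms. For $n\ge3$, the products $C^0C^1$ in the starred sum combine with the last sum
to give $C^1(m^{(i)})$ the coefficient
\[
m_i+2|m_i|\,\chi_{-a<m_i<0}=|m_i|\,{\rm sgn}(a+m_i)\qquad(a+m_i\ne0).
\]
After division by $(-1)^n(u/x)|m_2\cdots m_n|$ we are left with
\begin{align}\label{loop2}
(w-ua)\,aH(m)={}&\delta_{n,2}\,a+x\sum_{b=1}^{a-1}b(a-b)H(b,a-b,M)\nonumber\\
&+u\sumI b_Ib_{I'}H(b_I,m_I)H(b_{I'},m_{I'})+\sum_{i=2}^n(a+m_i)H(m^{(i)}).
\end{align}
Here and below, terms with $a+m_i=0$ are omitted.

Each $H$ is a power series in $1/w$. Equation (\ref{loop2}) shows that its constant term is zero,
and expresses the coefficient of $w^{-j}$ through coefficients of lower order. Induction on $j$
shows that this coefficient vanishes for $j<n-1$; note that the two factors in the starred sum have
$n+1$ arguments in total. We may therefore write
\begin{equation}\label{gdef}
w^{n-1}H(m)=\sum_{r=0}^\infty g_{n,r}(m)\,w^{-r}.
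\end{equation}
With $g_{n,r}=0$ for $r<0$, (\ref{loop2}) becomes
\begin{align}\label{grec}
a\,g_{n,r}(m)={}&\delta_{n,2}\delta_{r,0}\,a+ua^2g_{n,r-1}(m)
+x\sum_{b=1}^{a-1}b(a-b)g_{n+1,r-2}(b,a-b,M)\nonumber\\
&+u\sumI b_Ib_{I'}\sum_{r_1+r_2=r-1}g_{|I|+1,r_1}(b_I,m_I)\,g_{|I'|+1,r_2}(b_{I'},m_{I'})\nonumber\\
&+\sum_{i=2}^n(a+m_i)g_{n-1,r}(m^{(i)}).
\end{align}
This is a recurrence in $r$, and in $n$ at fixed $r$. All inductions on $(r,n)$ below follow this
order.

\section{The expansion polynomials}
By (\ref{grec}), $g_{n,r}(m)$ is a linear combination of the monomials $u^{r-2l}x^l$ with
coefficients independent of $x$. These monomials are linearly independent functions of $x$. So the
symmetries of $g_{n,r}$, and (\ref{grec}) itself, hold with $u$ and $x$ treated as independent
variables.

It is proved in Appendix A that
\begin{quote}
(P)\quad{\it $g_{n,r}$ extends to a continuous function on $V_n$ which on each chamber is a
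polynomial with homogeneous parts of degrees $r,r-2,r-4,\dots$ only.}
\end{quote}
Statements of this type are familiar for double Hurwitz numbers \cite{GJV,CJM} and their Jack
deformations \cite{CD,FHKM}. We need the degree bound and the validity on the walls for the
particular quantities (\ref{gdef}), and so give a direct proof.

Define $p_{n,r}(y;x)=\lim_{s\to\infty}s^{-r}g_{n,r}(sy)$. This is the part of degree $r$ on each
closed chamber, so it is continuous. It is symmetric and even, and has the form (\ref{ser}). Taking
the part of degree $r+1$ in (\ref{grec}) turns the sum over $b$ into an integral (see
(\ref{trap})). So for $y=(a,M)$ with $a>0$,
\begin{align}\label{prec}
a\,p_{n,r}(y)={}&\delta_{n,2}\delta_{r,0}\,a+ua^2p_{n,r-1}(y)
+x\int_0^ab(a-b)\,p_{n+1,r-2}(b,a-b,M)\,db\nonumber\\
&+u\sumI b_Ib_{I'}\sum_{r_1+r_2=r-1}p_{|I|+1,r_1}(b_I,y_I)\,p_{|I'|+1,r_2}(b_{I'},y_{I'})\nonumber\\
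&+\sum_{i=2}^n(a+y_i)\,p_{n-1,r}(y^{(i)}).
\end{align}
Since $\sum_{i\ge2}(a+y_i)=(n-2)a$, the case $r=0$ gives $p_{n,0}=(n-2)!$.

To see positivity, use symmetry and evenness to arrange that $a=\max_i|y_i|$. Then every
$a+y_i\ge0$, and by induction all the $a_{n,r,l}$ are non-negative. They are strictly positive for
$y\ne0$. This follows from the term $ua^2p_{n,r-1}$ when $r>2l$, and from the integral when
$r=2l>0$.

The recurrence also gives
\begin{equation}\label{soft}
p_{n+1,r}(y,0)=(n+r-1)\,p_{n,r}(y).
\end{equation}
Indeed, write (\ref{prec}) at the point $(a,M,0)$ and assume (\ref{soft}) for earlier indices. The
term $i=n+1$ of the last sum is $a\,p_{n,r}(y)$. The remaining terms add up to $n+r-2$ times the
right side of (\ref{prec}) at $y$. In the starred sum this factor arises as
$(|I|+r_1)+(|I'|+r_2)$, the zero entry being placed in either factor. The Kronecker term causes no
exception, since it is present only when $n+r-2=0$. This proves (\ref{soft}) for $y\neq0$, and
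continuity covers $y=0$.

Once (I)--(III) are known, (\ref{soft}) and analytic continuation along rays give the sum rules
\begin{equation}\label{sumrule}
\lim_{(k',q)\to(k,0)}\frac{\pi\beta}{|q|}\,S_{n+1}(k',q;\beta)
=\frac{\partial}{\partial\rho}S_n(k;\beta),\qquad K(k)<2\pi\rho,\quad n\ge2,
\end{equation}
where $(k',q)\in V_{n+1}$ and $q\ne0$.

\section{The thermodynamic limit and the functional equation}
Fix a chamber $\cc$. On it $K$ is linear, so $\Pi=\{\omega\in\cc:K(\omega)=1\}$ is a convex
polytope of dimension $n-2$ with rational vertices. Put $t=d/w$; for physical values this is
$K(y)$. The function $w^{n-1}H(m)$ is holomorphic for $t$ in
\[
\Omega=\mathbb C\setminus\big((-\infty,-1]\cup[1/x,\infty)\big).
\]
The unit disc is mapped conformally onto $\Omega$, with $0\mapsto0$, by $t=\phi(\zeta)$, where
\[
\frac1{\phi(\zeta)}=\frac{x-1}2+\frac{x+1}4\Big(\zeta+\frac1\zeta\Big).
\]
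Re-expanding (\ref{gdef}) in $\zeta$ gives, for admissible $m\in\cc$ and $|\zeta|<1$,
\begin{equation}\label{Bj}
w^{n-1}H(m)=\sum_{j=0}^\infty B_j(m/d,1/d)\,\zeta^j,\qquad
B_j(\omega,\epsilon)=\sum_{r=0}^j\epsilon^rg_{n,r}(\omega/\epsilon)\,[\zeta^j]\phi(\zeta)^r .
\end{equation}
Here $g_{n,r}$ stands for its polynomial on $\cc$. By (P), $B_j$ is a polynomial in
$(\omega,\epsilon)$ of degree at most $j$, and is even in $\epsilon$. Fix $\varrho<1$. On the circle
$|\zeta|=\varrho$, the ratio $w/d$ is bounded and stays away from $[-1,x]$. So (\ref{apriori}) and
Cauchy's inequality give
\begin{equation}\label{crude}
|B_j(m/d,1/d)|\le c_\varrho\,\varrho^{-j}d^{\,n-1}.
\end{equation}

The essential step is to trade the power of $d$ in (\ref{crude}) for a power of $j$.

\medskip\noindent{\bf Lemma.} {\it Let $B(\omega,\epsilon)$ be a polynomial of degree at most $D$,
where $D\ge1$, such that $|B(m/d,1/d)|\le Ad^{\,n-1}$ for all admissible $m\in\cc$. Then for each
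$h\ge0$, all $\omega\in\Pi$ and all admissible $m\in\cc$,
\begin{align}
|\partial_\epsilon^hB(\omega,0)|&\le cAD^{4(n-1+h)},\label{L1}\\
\Big|B(m/d,1/d)-\sum_{i<h}\frac{\partial_\epsilon^iB(m/d,0)}{i!\,d^{\,i}}\Big|
&\le cAD^{4(n-1+h)}d^{-h},\label{L2}
\end{align}
with $c$ depending only on $\cc$ and $h$.}

\medskip\noindent{\it Proof.} Markov's inequality for a convex body \cite{Wi} states that the
gradient of a polynomial of degree $D$ is bounded on the body by $c_1D^2$ times the maximum modulus
of the polynomial there, with $c_1$ depending only on the body. We apply it to $\Pi\times[0,1]$,
within its affine hull.

Let $v_1,\dots,v_s$ be the vertices of $\Pi$, and let $q$ be a common denominator of their
coordinates. If $l_1,\dots,l_s$ are positive integers with sum $l$, then $m=q\sum_il_iv_i$ is an
integer point interior to $\cc$. It is therefore admissible, and it has $d=ql$. For given $l\ge s$
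the points $m/d$ come within $O(1/l)$ of every point of $\Pi$.

For an integer $l_0\ge s$ put $Q(\omega,\tau)=B(\omega,\tau/ql_0)$. The nodes $(m/d,l_0/l)$ with
$l_0\le l\le l_0^2$ come within $c_2/l_0$ of every point of $\Pi\times[0,1]$, and at these nodes
$|Q|\le A(ql_0^2)^{n-1}$. Hence
\[
\max|Q|\le A(ql_0^2)^{n-1}+\frac{c_1c_2D^2}{l_0}\max|Q| .
\]
Choose $l_0=c_3D^2$, with $c_3\ge\max(s,2c_1c_2)$ an integer. Then
$\max|Q|\le2A(ql_0^2)^{n-1}$. Each further application of Markov's inequality shows that a
derivative in $\epsilon$ costs at most a factor $c_1D^2ql_0=O(D^4)$. So the bound (\ref{L1}) holds
on all of $\Pi\times[0,1/ql_0]$. For $d\ge ql_0$, (\ref{L2}) now follows from Taylor's theorem. For
$d<ql_0=O(D^2)$, each term on the left of (\ref{L2}) separately obeys the stated bound, by the
hypothesis and (\ref{L1}). \hfill$\Box$

\medskip
Apply the lemma to $B_j$, with $D=j+1$ and $A=c_\varrho\varrho^{-j}$. Since $\varrho<1$ is
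arbitrary, the powers of $D$ can be absorbed. Thus for every $\varrho<1$ and every $h$,
\begin{equation}\label{subexp}
\sup_{\omega\in\Pi}|\partial_\epsilon^hB_j(\omega,0)|=O(\varrho^{-j}),
\end{equation}
and the left side of (\ref{L2}) for $B_j$ is $O(\varrho^{-j}d^{-h})$. Both quantities vanish when
$j<h$. Summing over $j$ and using $d=tw$, we obtain
\begin{equation}\label{asym}
w^{n-1}H(m)=\sum_{i<h}w^{-i}F_i(m/d,t)+O(|w|^{-h}),\qquad
F_i(\omega,t)=\frac1{i!\,t^i}\sum_{j\ge i}\partial_\epsilon^iB_j(\omega,0)\,\zeta^j .
\end{equation}
This is uniform in admissible $m\in\cc$ and in $t$ in compact subsets of $\Omega$, on which
$\zeta/t$ is bounded. The $F_i$ are holomorphic in $t\in\Omega$ and continuous in $(\omega,t)$, and
they vanish for odd $i$.

Define $f_n^\cc(k;\beta)=F_0(\omega,t)$ when $y=t\omega$. By (\ref{Bj}),
$B_j(\omega,0)=\sum_rp_{n,r}(\omega)[\zeta^j]\phi^r$. Therefore
\begin{equation}\label{F0}
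F_0(\omega,t)=\sum_{r=0}^\infty p_{n,r}(\omega;x)\,t^r,\qquad|t|<\min(1,1/x).
\end{equation}
As the $p_{n,r}$ are continuous, the functions belonging to different chambers agree on common
faces. For $0\le t<1/x$ they therefore define a single continuous function $f_n$. Statement (III)
follows from (\ref{F0}) and Section 3. Statement (I) follows from (\ref{dict}), (\ref{H}) and
(\ref{asym}); if some $k_i=0$, both $S_n^{(N)}$ and $S_n$ vanish.

For joint holomorphy, recall Bernstein's lemma. A polynomial of degree $j$ bounded by 1 on $[-1,1]$
is bounded by $R^j$ in the ellipse with foci $\pm1$ whose semi-axes have sum $R$. Each point of
$\Pi$ belongs to a parallelepiped of dimension $n-2$ contained in $\Pi$. Apply Bernstein's lemma in
each coordinate, with $R$ close to 1. For each $\varrho<1$ this extends the bound
$B_j(\omega,0)=O(\varrho^{-j})$ to a complex neighbourhood of the point. So $F_0$ is jointly
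holomorphic in $(\omega,t)$. For $t\ne0$ these are local coordinates for $y$, namely $t=K(y)$ and
$\omega=y/K(y)$, with $K$ extended linearly from $\cc$.

To treat the origin, note that Cauchy's inequality in (\ref{F0}) gives $|p_{n,r}|\le cR^r$, for
some $R$, on a parallelepiped of dimension $n-1$ in $\cc$. Bernstein's lemma gives such a bound,
with larger $R$, for the chamber polynomials on the complex unit ball. By homogeneity their sum
converges near $y=0$.

Finally, the form (\ref{ser}) shows that
\begin{equation}\label{pal}
p_{n,r}(y;x)=(-x)^rp_{n,r}(y;1/x).
\end{equation}
The substitution $(k,\beta)\mapsto(-2k/\beta,4/\beta)$ is $(\omega,t,x)\mapsto(\omega,-xt,1/x)$. By
(\ref{pal}) it leaves (\ref{F0}) unchanged, and it maps $\Omega$ onto the cut plane belonging to
$1/x$. Analytic continuation gives (\ref{fe}), which completes (II).

\section{Perturbation about $\beta=2$}
At $x=1$ we have $\mathcal N_\lambda=1$. The moments (\ref{mom}) are then those of independent
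complex Gaussians, so $C(m)=\delta_{n,2}|m_1|$ for $d\le N$ and (I) holds with no correction. The
$p_{n,r}(y;1)$ are still defined by (\ref{prec}), and their sum can be found in closed form.

Let $\varsigma(b)=2\sinh(bz/2)$. Products of such factors are familiar from the free fermion
calculations of \cite{OP}. Put
\[
E_n(y;z)=\frac1{z^2}\prod_{i=1}^n\frac{\varsigma(y_i)}{y_i}
=z^{n-2}\int_{[-1/2,1/2]^n}e^{z\sum_iy_is_i}\,ds .
\]
We have the elementary identities
\begin{gather*}
\int_0^a\varsigma(b)\varsigma(a-b)\,db=2a\cosh\frac{az}2-\frac{2\varsigma(a)}z,\\
\varsigma(a+y_i)=\varsigma(a)\cosh\frac{y_iz}2+\varsigma(y_i)\cosh\frac{az}2 .
\end{gather*}
Together with $\sum_{i\ge2}y_i=-a$ they give
\[
a\,\partial_zE_n(y;z)=\int_0^ab(a-b)E_{n+1}(b,a-b,M;z)\,db+\sum_{i=2}^n(a+y_i)E_{n-1}(y^{(i)};z).
\]
Differentiate $n+r-3$ times at $z=0$. This shows that $\partial_z^{\,n+r-2}E_n(y;0)$ satisfies
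(\ref{prec}) with $u=0$, $x=1$ whenever $n+r\ge3$. Also $E_2(y;0)=1$. Hence
\[
p_{n,r}(y;1)=\frac{(n+r-2)!}{r!}\int_{[-1/2,1/2]^n}\Big(\sum_iy_is_i\Big)^rds,
\]
and the series (\ref{ser}) sums to
\begin{equation}\label{beta2}
f_n(k;2)=(n-2)!\int_{[-1/2,1/2]^n}\Big(1-\sum_i\frac{k_is_i}{2\pi\rho}\Big)^{1-n}ds .
\end{equation}
The range of $\sum_iy_is_i$ is $[-K(y),K(y)]$, and (\ref{beta2}) is even in $k$. Statements
(II)--(IV) at $\beta=2$ follow.

By positivity, $|p_{n,r}(y;x)|\le p_{n,r}(y;1+\eta)$ for $|x-1|\le\eta$. So at fixed $k$ with
$K(k)<2\pi\rho$, the series (\ref{ser}) converges uniformly for $\beta$ near 2. Consequently
\begin{equation}\label{pert}
\frac{\partial S_n}{\partial\beta}\Big|_{\beta=2}=-\delta_{n,2}\frac{|k_1|}{4\pi}
+\frac{(-1)^n\rho}2\Big(\prod_{i=1}^n\frac{|k_i|}{2\pi\rho}\Big)f_n(k;2).
\end{equation}
For $n=2$ and $v=|k_1|/2\pi\rho$, the second term equals
$\frac\rho2[(1+v)\log(1+v)+(1-v)\log(1-v)]$. This agrees with the result obtained in
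\cite[Section 7]{FJM} from the three- and four-point distributions.

\section{The radius of convergence}
By (\ref{pal}) and Section 5, it is enough to prove (IV) for $x>1$. All $p_{n,r}$ are then
non-negative, and the claim is that
\begin{equation}\label{growth}
\limsup_{r\to\infty}p_{n,r}(y;x)^{1/r}=xK(y),\qquad y\in V_n\setminus\{0\}.
\end{equation}
The upper bound is contained in (\ref{F0}). The lower bound for $n=2$ is proved in Appendix B, and
we proceed by induction on $n$.

Let $n\ge3$. If some $y_i=0$, use (\ref{soft}). Otherwise two entries have the same sign, and we may
suppose $a=y_1>0$ and $y_2>0$. The only terms on the right of (\ref{prec}) that can be negative are
those in the last sum with $a+y_i<0$. For these, $K(y^{(i)})=K(y)-a$. Using the upper bound for
them, we find
\[
a\,p_{n,r}(y)\ge(y_1+y_2)\,p_{n-1,r}(y^{(2)})-O\big(x^r(K(y)-a/2)^r\big).
\]
Since $K(y^{(2)})=K(y)$, the induction hypothesis gives (\ref{growth}).

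For $\beta>2$ the coefficients are positive, so by Pringsheim's theorem the point $K(k)=2\pi\rho$ on
each ray is a singularity of $f_n$. The real region in the theorem is then the largest possible.

\section{Linear statistics}
Extend the configuration periodically to the real line. As $N\to\infty$ it converges in law
\cite{KS} to the Sine$_\beta$ process \cite{Na}, here scaled to density $\rho$. For a Schwartz
function $\varphi$ let $A(\varphi)$ be the sum of $\varphi$ over the points, and let
$\hat\varphi(k)=\int\varphi(X)e^{-ikX}dX$. At finite $N$, Poisson summation gives
$A(\varphi)=L^{-1}\sum_k\hat\varphi(k)\hat n(k)$.

Suppose $\hat\varphi_i$ is supported in $[-\Lambda_i,\Lambda_i]$, with $\sum_i\Lambda_i<4\pi\rho$. By
(I), the joint cumulant of the $A(\varphi_i)$ is a Riemann sum up to a vanishing error, and it tends
to
\begin{equation}\label{lin}
\langle A(\varphi_1)\cdots A(\varphi_n)\rangle^T
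=\int_{V_n}S_n(k;\beta)\prod_{i=1}^n\hat\varphi_i(k_i)\,\frac{dk_1\cdots dk_{n-1}}{(2\pi)^{n-1}} .
\end{equation}

This limit is the cumulant in the Sine$_\beta$ process. To see this, fix $h$ and choose a Schwartz
function $\psi\ge\chi_{[0,1]}$ with $\hat\psi$ supported in $|k|\le\pi\rho/h$. The first $h$
cumulants of $A(\psi)$ are bounded in $N$. Hence so is the $h$th moment of the number of points in
any unit interval. By Minkowski's inequality each $A(\varphi_i)$ is bounded in $L^h$, and the
contribution of distant points is small in $L^h$, uniformly in $N$. As $h$ is arbitrary,
convergence in law implies convergence of the joint moments. In the region $K(k)<2\pi\rho$, then,
$S_n$ is the structure function of the infinite system.

Now let $\hat\varphi$ be supported in $[-\Lambda,\Lambda]$, and let $\kappa_n(R)$ be the $n$th
cumulant of $\sum_j\varphi(X_j/R)$ in the Sine$_\beta$ process. For $n\ge3$ and
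$2R\min(2\pi\rho,\pi\beta\rho)>n\Lambda$, (\ref{lin}) and (III) give the convergent series
\begin{equation}\label{cum}
\kappa_n(R)=\frac{(-1)^n(\beta/2-1)}{(\pi\beta)^n(\rho R)^{n-1}}
\sum_{r=0}^\infty\frac1{(\pi\beta\rho R)^r}\int_{V_n}p_{n,r}(k;x)\prod_{i=1}^n|k_i|\hat\varphi(k_i)\,
\frac{dk_1\cdots dk_{n-1}}{(2\pi)^{n-1}} .
\end{equation}
The term $r=0$ of the sum is $(n-2)!\int(|D|\varphi)^n\,dX$, where $|D|$ is the Fourier multiplier
$|k|$. The exact vanishing of these cumulants at $\beta=2$ \cite{HR} is accounted for by the
prefactor $\beta/2-1$. For $\beta\le2$, related asymptotic expansions of multiplicative functionals
are derived from Jack measures in \cite{Mu}.

\section{Conclusion}
The low orders follow from (\ref{prec}) by hand. For $n=3$ we may take $y=(a,-b,-c)$, with
$b,c\ge0$ and $a=b+c$. Recalling that $u=x-1$,
\begin{align}\label{f3}
f_3=1&+2ua+\Big[u^2(3a^2-bc)+\frac x2(a^2-bc)\Big]\nonumber\\
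&+\Big[u^3(4a^3-3abc)+ux\Big(2a^3-\frac52abc\Big)\Big]+O(a^4).
\end{align}
For $n=4$ and $y=(a_1,a_2,-b,-c)$, with $a_1,a_2,b,c\ge0$,
\begin{equation}\label{f4}
f_4=2+u\big(5(b+c)+|a_1-b|+|a_1-c|\big)+O(|y|^2).
\end{equation}
The absolute values in (\ref{f4}) show that the division into chambers in (II) is needed.

For $n=2$ and $y=(1,-1)$ the recurrence reads, for $r\ge1$,
\[
p_{2,r}=u\,p_{2,r-1}+x\int_0^1b(1-b)\,p_{3,r-2}(1,-b,b-1)\,db .
\]
From (\ref{f3}) we find that $p_{2,0},\dots,p_{2,5}$ are
\[
1,\quad u,\quad u^2+\frac x6,\quad u^3+\frac{ux}2,\quad
u^4+\frac{29}{30}u^2x+\frac{x^2}{15},\quad u^5+\frac{23}{15}u^3x+\frac{19}{60}ux^2 .
\]
Multiplied by $u$, these are the polynomials $p_1,\dots,p_6$ of \cite{FJM}, which were found there
by a different method.

The functional equation is thus a property of the whole hierarchy of density correlations. In the
present derivation it arises because (\ref{loop2}) is homogeneous when $w$, $u$, $x$ and the
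$n$-point function $H$ are given the weights $1$, $1$, $2$ and $2-n$. Positivity of the
$a_{n,r,l}$ shows in addition that, for $\beta>2$ and $n\ge3$, $S_n$ has the sign $(-1)^n$
throughout $K(k)<2\pi\rho$ when no $k_i$ vanishes. We have not treated real wavenumbers with
$K(k)\ge2\pi\rho$, where the finite $N$ cumulants cease to be given by the rational functions of
Section 2, nor the location of the complex zeros of $p_{n,r}(y;x)$ in $x$.

\appendix
\setcounter{section}{1}\setcounter{equation}{0}
\section*{Appendix A}
Here we prove (P). A direct induction produces additional walls $\sigma_I=\sigma_J$. To remove them
we carry along a stronger hypothesis.

Call a family of proper non-empty subsets of $\{1,\dots,n\}$ {\it cross-free} if, for any two
members $I,J$, one of $I\cap J$, $I\setminus J$, $J\setminus I$, $(I\cup J)^c$ is empty. Say that a
function on $V_n$ is of {\it tree type} if, off the walls, it is a finite sum of terms
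\begin{equation}\label{tree}
P(k)\prod_{I\in\mathcal F}\theta(\sigma_I(k)),
\end{equation}
with $P$ a polynomial, $\theta$ the Heaviside function and $\mathcal F$ cross-free. Such a function
is a polynomial in the interior of each chamber. Since
$\theta(\sigma_{I^c})=\theta(-\sigma_I)=1-\theta(\sigma_I)$, we may arrange that no member of
$\mathcal F$ contains a prescribed index. The family is then {\it laminar}, meaning that any two
members are nested or disjoint. Conversely, laminar families are cross-free. A singleton can be added to
any cross-free family, so multiplication by $\theta(\pm k_1)$ preserves tree type.

We prove by induction that (P) holds and that $h_{n,r}(k):=k_1\cdots k_n\,g_{n,r}(k)$ is of tree
type. Write $k=(a,M)$. Let $R(k)$ be the right side of (\ref{grec}), formed with the extensions
already constructed. It is defined at all integer points of $V_n$ with $a\ge0$.

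\medskip\noindent{\it Step 1: polynomiality on a finer subdivision.} Cut the half-space $a\ge0$
into closed {\it cells} by all the hyperplanes $b_I=b_J$, for distinct $I,J\subset\{2,\dots,n\}$.
The starred sum is a sum over proper non-empty $I$ with weights $\max(b_I,0)\max(b_{I'},0)$. It is
then clear that every term of $R$, other than the sum over $b$, is continuous, and is a polynomial
on each cell with homogeneous parts of degrees $r+1,r-1,\dots$.

For the remaining term put $\psi(b)=b(a-b)g_{n+1,r-2}(b,a-b,M)$. On a cell, the $b_I$ lying in
$[0,a]$ have a fixed order, say $0=t_0\le t_1\le\dots\le t_s=a$. The subset sums of $(b,a-b,M)$ are
of the form $\pm b_I$ and $\pm(b-b_I)$. So on $[t_l,t_{l+1}]$, $\psi$ is a polynomial
$\psi_l(b,k)$.

For a polynomial $P$ in $b$, let $\mathcal IP$ be the polynomial with $\mathcal IP(0)=0$ and
\[
\mathcal IP(b+1)-\mathcal IP(b)=\tfrac12\big(P(b)+P(b+1)\big).
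\]
The leading term of $\mathcal Ib^p$ is $b^{p+1}/(p+1)$. The reflection $b\mapsto-b$ and uniqueness
show that $\mathcal Ib^p$ has the parity of $b^{p+1}$. Since $\psi$ is continuous and vanishes at
$0$ and $a$, at every integer point of the closed cell
\begin{equation}\label{trap}
\sum_{b=1}^{a-1}\psi(b)=\sum_{l=0}^{s-1}\Big[\mathcal I\psi_l\Big]_{b=t_l}^{b=t_{l+1}} .
\end{equation}
The right side is a polynomial in $k$ with parts of degrees $r+1,r-1,\dots$. Its part of degree
$r+1$ is the integral in (\ref{prec}). The polynomials belonging to two cells agree at the integer
points of their common face. That face is a rational cone, so they agree on all of it. Thus $R$
extends continuously to $a\ge0$, as a polynomial of the stated form on each cell.

\medskip\noindent{\it Step 2: $k_2\cdots k_nR$ is of tree type for $a>0$.} After multiplication by
$k_2\cdots k_n$, the Kronecker term is a polynomial and the second term is $ua\,h_{n,r-1}(k)$. The
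summands of the last two sums are constant multiples of
\[
\theta(b_I)\theta(b_{I'})\,h_{|I|+1,r_1}(b_I,k_I)\,h_{|I'|+1,r_2}(b_{I'},k_{I'}),\qquad
k_i\,h_{n-1,r}(k^{(i)}).
\]
Represent each $h$ using sets that avoid its first argument. The resulting families of subsets of
$\{2,\dots,n\}$ are laminar. In the first case they consist of $I$, $I'$ and a laminar family inside
each.

It remains to treat (\ref{trap}), with $\psi$ replaced by $h_{n+1,r-2}(b,a-b,M)$ and $k$ interior to
a cell. The right side of (\ref{trap}) is linear in the pieces, so we may take a single term
(\ref{tree}). Label the first two arguments $1',1''$, and choose sets avoiding $1''$. As $0<b<a$,
we may assume that $\{1'\}$ is in the family and that $\{1',2,\dots,n\}$ is not. The members
containing $1'$ form a chain $\{1'\}\cup I_j$, $0\le j\le p$, where
\[
\emptyset=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_p\subsetneq I_{p+1}:=\{2,\dots,n\}.
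\]
Every other member $J$ is contained in, or disjoint from, each $I_j$. It therefore lies in a single
layer $I_{j+1}\setminus I_j$. The chain imposes the condition $b>\max_{j\le p}b_{I_j}$. Splitting
according to which $j$ gives the maximum, the term contributes
\[
\sum_{j=0}^p\Big[\mathcal IP\Big]_{b=b_{I_j}}^{b=a}\;\theta(b_{I_{p+1}}-b_{I_j})
\prod_{l\le p,\;l\ne j}\theta(b_{I_j}-b_{I_l})\prod_J\theta(\sigma_J).
\]
For fixed $j$ the new sets are $I_j\setminus I_l$ for $l<j$, and $I_l\setminus I_j$ for $l>j$. They
form two chains, disjoint from each other, and each set is a union of layers. Together with the
sets $J$ they make a laminar family, as required. In particular $R$ is a single polynomial on each
chamber in $a\ge0$.

\medskip\noindent{\it Step 3: division by $a$.} By symmetry and evenness, for each $i$ there is a
continuous function $R_i$ on $V_n$, polynomial on each chamber, with $|m_i|g_{n,r}(m)=R_i(m)$ at
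admissible points. Continuity across $k_i=0$ holds because $R=0$ when $a=0$: the last sum in
(\ref{grec}) then reduces to $g_{n-1,r}(M)\sum_{i\ge2}k_i=0$, and the other terms vanish.

On a chamber, $|k_2|R_1=|k_1|R_2$ as polynomials. For $n\ge3$ the linear forms $k_1,k_2$ are
independent, so $k_1$ divides $R_1$. For $n=2$ the same follows from $R(0)=0$. Thus $g_{n,r}$
extends to each chamber as a polynomial with parts of degrees $r,r-2,\dots$.

These polynomials equal $R_i/|k_i|$ wherever $k_i\ne0$, so they match away from the origin. They
match at the origin too. For $n\ge3$ this is because any two chambers are joined by a sequence in
which consecutive chambers share a ray, and for $n=2$ it follows from evenness. Finally
\[
h_{n,r}(k)=k_2\cdots k_n\big(\theta(k_1)R(k)-\theta(-k_1)R(-k)\big)
\]
is of tree type by Step 2. This completes the induction.

\setcounter{section}{2}\setcounter{equation}{0}
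\section*{Appendix B}
Here we prove the lower bound in (\ref{growth}) for $n=2$ and $x>1$. By (\ref{mom}),
\begin{equation}\label{Phi}
\Phi_d(z):=\frac xd\,C(d,-d)\Big|_{w=zd}=\sum_{|\lambda|=d}W_\lambda\,\mathcal N_\lambda(zd),\qquad
W_\lambda=\frac{(T_d,J_\lambda)^2}{(T_d,T_d)(J_\lambda,J_\lambda)},
\end{equation}
and the $W_\lambda$ are probabilities. They are the weights that enter Ha's calculation \cite{Ha}.

We need three further facts \cite{St,Ma}. For a box $(i,j)$ write $c=\alpha(j-1)-(i-1)$, and let
${\sf a},{\sf l}$ be its arm and leg lengths. First,
$(J_\lambda,J_\lambda)=\prod(\alpha{\sf a}+{\sf l}+1)(\alpha{\sf a}+{\sf l}+\alpha)$. Second,
setting every $T_b$ equal to $X$ sends $J_\lambda$ to $\prod(X+c)$. The coefficient of $X$ in this
product gives
\[
W_\lambda=\frac{\alpha d}{(J_\lambda,J_\lambda)}\prod_{(i,j)\ne(1,1)}c^2 .
\]
Third, the Cauchy identity at $X=\alpha$ gives
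$\sum_{|\mu|=s}\prod_\mu(\alpha+c)^2/(J_\mu,J_\mu)=(\alpha)_s/s!$, where $(\alpha)_s$ is the rising
factorial.

Let $\lambda$ consist of a first column of length $h=d-s$ followed by a partition $\mu$ of $s$,
where $s\le d/3$. Then
\[
W_\lambda=\frac{\alpha d\,((h-1)!)^2}{\prod_{i=1}^h(\alpha\mu_i+h-i+1)(\alpha\mu_i+h-i+\alpha)}\;
\frac{\prod_\mu(\alpha+c)^2}{(J_\mu,J_\mu)} .
\]
If $\mu_i>0$ then $h-i\ge d/3$. So the first denominator is at most $e^{2\alpha}h!\,(\alpha)_h$, and
the first fraction is at least a constant times $d^{-\alpha}$. Moreover
$\sum_{s\le s_0}(\alpha)_s/s!=(\alpha+1)_{s_0}/s_0!$, which is of order $s_0^\alpha$. Hence for each
$0<\eta<1/3$, the partitions whose first column has length at least $(1-\eta)d$ carry probability
at least some $c_\eta>0$, for all large $d$.

By (\ref{Nl}),
\[
\mathcal N_\lambda(zd)=\prod_{(i,j)\in\lambda}\Big(1+\frac{u/d}{(z+1)-\gamma_{ij}}\Big),\qquad
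\gamma_{ij}=1+\frac{xi-j}d\ge0 .
\]
As $u>0$, the expansion of this in powers of $1/(z+1)$ has non-negative coefficients, and the
coefficient of $(z+1)^{-l-1}$ is at least $(u/d)\sum\gamma_{ij}^l$. In this sum keep only the boxes
$(i,1)$ with $(1-2\eta)d\le i\le(1-\eta)d$.

By (\ref{asym}), $\Phi_d(z)$ converges to $\Phi(z)=1+uz^{-1}F_0((1,-1),1/z)$ locally uniformly off
$[-1,x]$. The Laurent coefficients therefore converge, and
\begin{equation}\label{low}
[(z+1)^{-l-1}]\,\Phi(z)\ge c_\eta\,u\,\eta\,\big(1+x(1-2\eta)\big)^l,\qquad l\ge0 .
\end{equation}
Suppose the series (\ref{F0}) had radius of convergence greater than $1/x$. Then $\Phi$ would be
holomorphic off $[-1,x']$ for some $x'$ with $1\le x'<x$. The coefficients in (\ref{low}) would
have exponential growth rate at most $1+x'$. For small $\eta$ this contradicts (\ref{low}), which
proves (\ref{growth}) for $n=2$.

\end{document}
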